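\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\title[$q$-deformed Yang--Mills theory with a $\theta$-angle]{The phase diagram of $q$-deformed Yang--Mills theory\\ on the sphere with a $\theta$-angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The partition function of $q$-deformed $U(N)$ Yang--Mills theory on the sphere is a discrete log-gas whose weight is complex when the $\theta$-angle is nonzero. Jafferis and Marsano conjectured that the theory then passes through a series of transitions between instanton sectors. We determine the phase diagram for every deformation parameter $p>2$. The conjectured transitions occur, and we locate them. They are separated by distances of order $(\log N)/N$ and merge into a single curve as $N\to\infty$. We also compute the limiting free energy for all couplings and all $\theta$, show that it is analytic off this curve, and show that the transition at $\theta=0$ is of third order. The proof rests on a Lee--Yang theorem for the zeros in $\theta$. These zeros solve a discrete elliptic equation, and a Liouville theorem forces them to form a lattice locally.
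\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In 1993, Douglas and Kazakov \cite{DK} found that $U(N)$ Yang--Mills theory on the sphere has a third-order phase transition in the limit $N\to\infty$. Gross and Matytsin \cite{GM} traced the transition to instantons, which are exponentially suppressed only below the critical area. The partition function is a discrete log-gas with a positive weight, and the transition has since been established by potential theory (see \cite{LM}). It also marks the time at which nonintersecting Brownian bridges on a circle begin to wind \cite{LW}.

The theory has a $q$-deformation, which Aganagic, Ooguri, Saulina, and Vafa \cite{AOSV} used to count black hole states on the Calabi--Yau threefold $\mathcal O(-p)\oplus\mathcal O(p-2)\to\mathbb P^1$. In 2005, three groups \cite{ABMS,CCGPSS,JM} found by saddle-point methods that the transition survives when $p>2$, and argued that it should still be of third order. These methods apply when the $\theta$-angle is zero. For $\theta\neq0$ the weight oscillates, and the partition function is exponentially smaller than its largest terms.

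Jafferis and Marsano \cite{JM} computed the curve on which the one-instanton term overtakes the perturbative term. They conjectured that it is the first of a series of transition curves, across which the sectors $(1,\dots,1,0,\dots,0)$ take turns to dominate. Okuyama \cite{Ok} supported this numerically. He expected the transitions to become sharp at $N=\infty$, and left their locations and the prefactors of the instanton terms undetermined. In the undeformed theory $\theta$ acts as a drift on the Brownian bridges, and Buckingham and Liechty \cite{BL} obtained any fixed number of the corresponding jumps by Riemann--Hilbert analysis. For the deformed theory we know of no rigorous asymptotic result at $\theta\ne0$, and of no formula, even a heuristic one, for the free energy beyond the first curve.

In this paper we locate the transitions and compute the free energy for all values of the coupling and of $\theta$. We first define the model and then state the results.

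\subsection{Definition of the model}
Fix a real number $p>2$. For $g>0$ and $N\ge1$ the partition function, normalized as in \cite{Ok}, is
\begin{equation}\label{Z-def}
Z_N(\theta):=\sum_{\substack{n_1>\dots>n_N\\ n_j\in\Z+\frac{N-1}{2}}}\ \prod_{j<k}\left(2\sinh\frac{g(n_j-n_k)}{2}\right)^2\prod_{j=1}^Ne^{-gpn_j^2/2+i\theta n_j}.
\end{equation}
It is even and $2\pi$-periodic in $\theta$. Here $q=e^{-g}$, and the \emph{'t~Hooft limit} is $N\to\infty$ with $t:=Ng$ fixed. We use the scaled variables
\begin{equation}\label{scaled}
a:=\frac{2\pi}{p}\in(0,\pi),\qquad \ga:=\frac gp,\qquad L:=\frac{a^2}{\ga},\qquad x:=\frac{L\theta}{2\pi},\qquad c:=\frac tp .
\end{equation}
Let $\rho_j:=\frac{N+1}2-j$, $r_{jk}:=\rho_j+\rho_k$, and $\vartheta(x):=\sum_{m\in\Z}e^{mx-Lm^2/2}$. By the Weyl denominator formula and the Cauchy--Binet formula, $Z_N(\theta)$ is the determinant with entries $\sum_ne^{-gpn^2/2+(i\theta+gr_{jk})n}$. Poisson summation in each entry gives (see \cite[\S2]{Ok})
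\begin{equation}\label{P-def}
Z_N(\theta)=\left(\frac{2\pi}{gp}\right)^{N/2}e^{-\frac{N\theta^2}{2gp}}P_N(x),\qquad
P_N(x):=\det\Big(e^{\ga r_{jk}^2/2}\,\vartheta\big(x+i\pi(N-1)-iar_{jk}\big)\Big)_{j,k=1}^N .
\end{equation}
Choosing the term $m=m_j$ of $\vartheta$ in row $j$ expands $Z_N$ as a sum over \emph{instanton sectors} $(m_1,\dots,m_N)\in\Z^N$. The \emph{instanton number} $m_1+\dots+m_N$ is the power of $e^x$. We write $Z_N^{(k)}(\theta)$ for the total contribution of the sectors with $k$ entries equal to $1$ and all other entries equal to $0$.

\subsection{Zeros and instanton transitions}
Our first result is a Lee--Yang theorem, valid for all $N$ and $g$.

\begin{theo}[Zeros of the partition function]\label{thm-zeros}
There are a constant $C_N>0$ and a strictly increasing real sequence $(y_{N,j})_{j\in\Z}$, with $y_{N,1-j}=-y_{N,j}$ and $y_{N,j+N}=y_{N,j}+L$, such that
\begin{equation}\label{product}
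P_N(x)=C_N\prod_{j\ge1}\big(1+e^{x-y_{N,j}}\big)\big(1+e^{-x-y_{N,j}}\big).
\end{equation}
\end{theo}
Theorem \ref{thm-zeros} is proved in \S\ref{subsec-location}, except for the strictness, which is part of Proposition \ref{prop-phase}.

It follows that $Z_N(\theta)>0$ for real $\theta$, and that every instanton number has positive weight. The instanton number is thus a random variable, and \eqref{product} expresses it through independent Bernoulli variables. As $\theta$ goes from $0$ to $2\pi$ its mean rises by $N$. It does so in logistic steps of unit height and of width $gp/2\pi$, centered at the \emph{thresholds}
\[
\theta_{N,j}:=2\pi y_{N,j}/L .
\]
A step is a sharp transition when its distance from the neighboring thresholds is large compared with its width.

To describe the thresholds we introduce
\begin{equation}\label{psi-def}
\psi(u):=\log\frac{\cosh u+1}{\cosh u+\cos a},\qquad \Lambda(u):=u\psi(u)+\int_u^\infty\psi(u')\,du',\qquad \kappa:=4\sin^2\frac a2 .
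\end{equation}
The function $\psi$ is even and positive, $\psi'<0$ on $(0,\infty)$, and $\psi(u)=\kappa e^{-|u|}(1+\bigO(e^{-|u|}))$. Differentiation in $a$ shows that $\Lambda(0)=a^2/2$. Set
\[
c_*:=\psi(0),\qquad t_c:=pc_*=-2p\log\cos(\pi/p),
\]
which is the critical coupling of \cite{ABMS,CCGPSS,JM}. For $0<c\le c_*$ let $v_0(c)\ge0$ solve $\psi(v_0)=c$, so that $\Lambda(v_0(c))=\int_0^cv_0(u)\,du$. The critical angle is
\begin{equation}\label{theta-c}
\theta_c(t):=\pi-\frac{2\pi}{a^2}\Lambda(v_0(c))\quad(0<t\le t_c),\qquad \theta_c(t):=0\quad(t>t_c).
\end{equation}
It decreases strictly from $\pi$ to $0$ as $t$ goes from $0$ to $t_c$.

\begin{theo}[Transitions in the edge regime]\label{thm-edge}
Fix $t\in(0,t_c)$ and let $B:=2\kappa c^{-1}\sinh v_0(c)$. In the 't~Hooft limit, for each fixed $k\ge1$,
\begin{equation}\label{thresholds}
\theta_{N,k}=\theta_c(t)+\frac{tp}{2\pi N}\left[\Big(k-\frac12\Big)\log(BN)+\log\frac{\sqrt{2\pi}}{(k-1)!}+o(1)\right]
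\end{equation}
and, uniformly in $\theta$,
\begin{equation}\label{prefactor}
\frac{Z_N^{(k)}(\theta)}{Z_N^{(0)}(\theta)}=\frac{\prod_{j=0}^{k-1}j!}{(2\pi)^{k/2}(BN)^{k^2/2}}\,e^{2\pi kN(\theta-\theta_c(t))/(tp)}\,(1+o(1)).
\end{equation}
If $k\ge0$ is fixed and $\theta$ varies so that $N(\theta-\theta_{N,k})\to+\infty$ and $N(\theta_{N,k+1}-\theta)\to+\infty$, then $Z_N^{(k)}(\theta)/Z_N(\theta)\to1$.
\end{theo}
Theorem \ref{thm-edge} is proved in \S\ref{sec-edge}.

\subsection{The phase diagram}
We next consider thresholds whose index is proportional to $N$. For $v\in\R$ and $s>0$ define
\begin{equation}\label{S-def}
S_0(v,s):=\sum_{m\in\Z}\psi(ms+v),\qquad S_1(v,s):=-\sum_{m\in\Z}m\,\psi(ms+v).
\end{equation}
We show in Lemma \ref{lem-lattice} that for $0<w<c$ the system
\begin{equation}\label{lattice-eq}
S_0(v,s)=c,\qquad S_1(v,s)=w
\end{equation}
has a unique solution $v=v(c,w)$, $s=s(c,w)$, and that $0<v<s$. For $0<\alpha<1$ take $w=\alpha c$ and set
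\begin{equation}\label{Theta-def}
\Theta(t,\alpha):=\pi-\frac{2\pi}{a^2}\sum_{m\ge0}\big[\Lambda(ms+v)-\Lambda(ms+s-v)\big].
\end{equation}

\begin{theo}[Thresholds in the bulk regime]\label{thm-bulk}
Fix $t>0$. The function $\Theta(t,\cdot)$ is an increasing analytic diffeomorphism of $(0,1)$ onto $(\theta_c(t),2\pi-\theta_c(t))$. Extend it continuously to $[0,1]$. If $Ng\to t$, $1\le j\le N$, and $j/N\to\alpha$ as $N\to\infty$, then $\theta_{N,j}\to\Theta(t,\alpha)$. If moreover $0<\alpha<1$, then
\begin{equation}\label{spacing}
N(\theta_{N,j+1}-\theta_{N,j})\to\frac{\partial\Theta}{\partial\alpha}=\frac{tp}{2\pi}\,s(c,\alpha c).
\end{equation}
\end{theo}
Theorem \ref{thm-bulk} is proved in \S\ref{subsec-bulk-proof}.

For $c>c_*$ let $s_0(c)$ be the unique solution of $S_0(0,s_0)=c$. Define
\begin{equation}\label{K-def}
K(c):=\begin{cases}e^c-1,&0<c\le c_*,\\[1mm]
\displaystyle\tan^2\frac a2\ \prod_{m\ge1}\left(\frac{\cosh ms_0-\cos a}{\cosh ms_0+\cos a}\right)^2,&c>c_*,\end{cases}
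\qquad G(c):=\int_0^c(c-u)\log K(u)\,du .
\end{equation}
We also need the perturbative free energy
\[
F_0(t,\theta):=\frac1{c^2}\int_0^c(c-u)\log(e^u-1)\,du-\frac{\theta^2}{2tp}.
\]

\begin{theo}[The free energy]\label{thm-free}
For all $t>0$ and $\theta\in\R$, the 't~Hooft limit $F(t,\theta)$ of $N^{-2}\log Z_N(\theta)$ exists. For $0\le\theta\le2\pi$,
\begin{equation}\label{F-formula}
F(t,\theta)=\frac{G(c)}{c^2}-\frac{\theta^2}{2tp}+\frac{2\pi}{tp}\int_0^1\big(\theta-\Theta(t,\alpha)\big)_+\,d\alpha .
\end{equation}
\begin{enumerate}
\item[(a)] $F$ is real analytic in $(t,\theta)$ off the curves $\theta\in\pm\theta_c(t)+2\pi\Z$, $0<t\le t_c$.
\item[(b)] If $t<t_c$, then $F=F_0$ for $|\theta|\le\theta_c(t)$, and
\[
F(t,\theta)-F_0(t,\theta)\sim\frac{2\pi^2}{(tp)^2}\,\frac{(\theta-\theta_c)^2}{|\log(\theta-\theta_c)|}\qquad\text{as }\theta\downarrow\theta_c(t).
\]
\item[(c)] The transition at $\theta=0$ is of third order:
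\[
F(t,0)-F_0(t,0)\sim-\frac{\cot^2(\pi/p)}{3p\,t_c^2}\,(t-t_c)^3\qquad\text{as }t\downarrow t_c .
\]
\end{enumerate}
\end{theo}
Theorem \ref{thm-free} is proved in \S\ref{sec-free}.

\begin{rmk}
These results answer the question of Jafferis and Marsano as follows. By Theorem \ref{thm-edge}, the sectors they predicted do dominate in turn, in windows of length of order $(\log N)/N$ next to the critical curve. By \eqref{spacing}, at a positive distance beyond that curve the steps are only a bounded number of widths apart, and no single instanton number carries almost all of the weight. By Theorem \ref{thm-free}(a), no further transition curves remain at $N=\infty$.
\end{rmk}

\begin{rmk}
We treat fixed $p>2$ only, which is the range in which there is a transition at $\theta=0$. Formally letting $p\to\infty$ with $A=tp$ fixed turns part (c) into the Douglas--Kazakov term $-(A-\pi^2)^3/(3\pi^6)$, and turns \eqref{thresholds} into the jump locations of \cite{BL}.
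\end{rmk}

\subsection{Outline and notation}
In \S\ref{sec-zeros} we derive a bilinear equation for $P_N$ and locate the zeros by counting sign changes under the heat flow. In \S\ref{sec-equations} we turn the bilinear equation into two exact systems for the numbers $y_{N,j}$. One is a conservation law, and the other is an elliptic equation on the lattice of pairs $(N,j)$. In \S\ref{sec-bulk} the elliptic equation shows that the zeros are locally equally spaced, and the conservation law identifies the spacing. In \S\ref{sec-edge} we solve the conservation law for bounded $j$. The free energy is computed in \S\ref{sec-free}.

\noindent{\it Notation.} We call $y_{N,j}$, $j\in\Z$, the \emph{points of level $N$}. Different levels are always compared at the same value of $g$. We set $P_0:=1$ and $C_0:=1$, so level $0$ is empty. The letter $C$ without a subscript denotes a constant independent of $N$ and $\ga$. We write $\bigO(\ga^\infty)$ for a quantity that is $\bigO(\ga^M)$ for every $M$, and $u_+:=\max(u,0)$. We set $\sgn0:=0$.

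\section{Product representation for the determinant $P_N(x)$}\label{sec-zeros}

\subsection{The bilinear equation}

\begin{prop}\label{prop-hirota}
The entire function $P_N$ is even, $2\pi i$-periodic, and positive on $i\R$. It satisfies $P_N(x+L)=e^{N(x+L/2)}P_N(x)$ and, for $N\ge1$,
\begin{equation}\label{hirota}
P_{N+1}(x+i\pi)P_{N-1}(x+i\pi)=e^{N\ga}P_N(x+ia)P_N(x-ia)-P_N(x)^2 .
\end{equation}
\end{prop}
\begin{proof}
Since $\sum_j\rho_j=0$, multiplying each entry in \eqref{P-def} by $e^{\beta r_{jk}}$ leaves the determinant unchanged for any $\beta\in\C$. Together with $\vartheta(x+L)=e^{x+L/2}\vartheta(x)$, this gives the quasi-periodicity. Reversing the order of the rows and of the columns replaces $r_{jk}$ by $-r_{jk}$. As $\vartheta$ is even and $2\pi i$-periodic, so is $P_N$. For imaginary $\theta$ all terms of \eqref{Z-def} are positive.

Let $H_N(x):=P_N(x-i\pi(N-1))$ and consider the matrix defining $H_{N+1}(x)$. Deleting the first row and last column, or the last row and first column, gives the minor $H_N(x)$. Deleting both outer rows and both outer columns gives $H_{N-1}(x)$. Deleting the first row and column, or the last row and column, gives the matrix of size $N$ with $r_{jk}$ replaced by $r_{jk}\mp1$. Its determinant is $e^{N\ga/2}H_N(x\pm ia)$. Now \eqref{hirota} is the Desnanot--Jacobi identity.
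\end{proof}

Equation \eqref{hirota} is a nonautonomous Hirota equation of the kind studied in \cite{BGM}. Its derivation uses no property of $\vartheta$ other than $2\pi i$-periodicity.

\subsection{Counting sign changes}
Let $h_\tau(u):=(2\pi\tau)^{-1/2}e^{-u^2/2\tau}$. We use the following theorem of Sturm and P\'olya \cite{Po} (see also \cite{An}): convolving a smooth real periodic function with $h_\tau$ does not increase its number of sign changes per period.

Let $f:\R\to\C$ be real analytic and not identically zero, with $f(u+2\pi)=\lambda f(u)$ for some \emph{multiplier} $\lambda\neq0$. Write $f=re^{i\omega}$, where $r$ and $\omega$ are real valued and real analytic and $r$ may change sign. Define
\begin{equation}\label{nu-def}
\nu(f):=\pi\,\#\{\text{sign changes of }r\text{ in }I\}+\int_I|\omega'(u)|\,du,
\end{equation}
where $I$ is any half-open interval of length $2\pi$. Since $\Re(e^{i\phi}f)=r\cos(\omega+\phi)$, the change of variables formula gives
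\begin{equation}\label{nu-average}
\nu(f)=\int_0^\pi\#\{\text{sign changes of }\Re(e^{i\phi}f)\text{ in }I\}\,d\phi .
\end{equation}
Let $\mathcal T_N$ be the span of $e^{i\rho_1u},\dots,e^{i\rho_Nu}$, and let $E_z(u):=\sum_{m\in\Z}z^mh_g(u-2\pi m)$, which has multiplier $z$.

\begin{lem}\label{lem-nu}
The functional $\nu$ has the following properties.
\begin{enumerate}
\item[(a)] $\nu(f_1f_2)\le\nu(f_1)+\nu(f_2)$.
\item[(b)] $\nu(T)\le(N-1)\pi$ for nonzero $T\in\mathcal T_N$.
\item[(c)] If $f$ has multiplier $(-1)^{N-1}$ and is orthogonal to $\mathcal T_N$ on $[0,2\pi]$, then $\nu(f)\ge(N+1)\pi$.
\item[(d)] $\nu(E_z)=|\arg z|$ if $|\arg z|<\pi$.
\item[(e)] $h_\tau*f\not\equiv0$ and $\nu(h_\tau*f)\le\nu(f)$ for $\tau>0$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from \eqref{nu-def}. The space $\mathcal T_N$ is closed under conjugation and its nonzero elements have at most $N-1$ zeros in $I$, so (b) follows from \eqref{nu-average}.

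For (c), suppose that $\Re(e^{i\phi}f)\not\equiv0$, which holds for almost every $\phi$. This function is orthogonal to $\mathcal T_N$. Let $u_1,\dots,u_k$ be its sign changes in $I$, so that $k\equiv N-1\pmod 2$. It is not orthogonal to $\prod_l\sin\frac12(u-u_l)$, and this product lies in $\mathcal T_N$ if $k\le N-1$. Hence $k\ge N+1$.

For (d), put $\zeta=ze^{2\pi u/g}$ and $Q=e^{-2\pi^2/g}$. By the Jacobi triple product, $E_z(u)$ is a positive function times $\prod_{k\ge1}(1+Q^{2k-1}\zeta)(1+Q^{2k-1}\zeta^{-1})$. No factor vanishes, and the arguments of all factors are monotone in $u$ in the same direction. The shift $u\mapsto u+2\pi$ multiplies $\zeta$ by $Q^{-2}$, so the total change of argument telescopes to $\arg(1+\zeta/Q)-\arg(1+Q/\zeta)=\arg z$.

For (e), write $f(u)=e^{bu}\tilde f(u)$ with $b\in\R$ and $\tilde f$ bounded. Then $h_\tau*f(u)=e^{bu+\tau b^2/2}(h_\tau*\tilde f)(u+\tau b)$, so we may assume $|\lambda|=1$. Fourier expansion shows that $h_\tau*f\not\equiv0$. If $\lambda^M=1$, apply the theorem of Sturm and P\'olya to the $2\pi M$-periodic function $\Re(e^{i\phi}f)$ and integrate in $\phi$. In general, choose $\delta\to0$ so that the multiplier of $f_\delta:=e^{i\delta u}f$ is a root of unity. Then $\nu(h_\tau*f_\delta)\le\nu(f)+2\pi|\delta|$, and $h_\tau*f_\delta\to h_\tau*f$ locally uniformly. Take $I$ so that $h_\tau*f$ does not vanish at its endpoints. Interior sign changes persist under small perturbations, so Fatou's lemma in \eqref{nu-average} finishes the proof.
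\end{proof}

\subsection{Location of the zeros}\label{subsec-location}
The entries of \eqref{P-def} are heat kernels, at time $gp$, between imaginary points. We spend time $g$ at each end in order to return to the real line, which is possible because $p>2$. The factorization \eqref{factor} used for this is the one behind the unitary matrix model of Chern--Simons theory (see \cite{ST}).

\begin{proof}[Proof of Theorem \ref{thm-zeros} (Zeros of the partition function)]
Suppose that $P_N(x)=0$ and that $z:=e^x$ is not negative. Put $\lambda:=(-1)^{N-1}z$. The $(j,k)$ entry in \eqref{P-def} equals $\sqrt{2\pi gp}\,\sum_m\lambda^mh_{gp}(2\pi m+igr_{jk})$. Let $(b_k)$ be a nonzero null vector of this matrix. Since $h_g(u-ig\rho)=h_g(u)e^{i\rho u+g\rho^2/2}$ and $e^{2\pi i\rho_k}=(-1)^{N-1}$, we have
\begin{equation}\label{factor}
f_0(u):=\sum_{k=1}^Nb_k\sum_{m\in\Z}\lambda^mh_g(u-2\pi m-ig\rho_k)=E_z(u)T(u)
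\end{equation}
with $T\in\mathcal T_N$ nonzero. Let $f_1:=h_{g(p-2)}*f_0$, which has multiplier $\lambda$. By the semigroup property, the null vector equations say that the entire function $h_g*f_1$ vanishes at the points $-ig\rho_j$. That is,
\[
0=\int_\R h_g(u)e^{-i\rho_ju}f_1(u)\,du=\int_0^{2\pi}E_{1/z}(u)f_1(u)e^{-i\rho_ju}\,du,\qquad j=1,\dots,N.
\]
The function $E_{1/z}f_1$ has multiplier $(-1)^{N-1}$. Lemma \ref{lem-nu} now gives
\[
(N+1)\pi\le\nu(E_{1/z}f_1)\le\nu(E_{1/z})+\nu(E_z)+\nu(T)\le2|\arg z|+(N-1)\pi,
\]
which contradicts $|\arg z|<\pi$.

Thus every zero of $P_N$ has the form $y+i\pi$ modulo $2\pi i$, with $y$ real. By Proposition \ref{prop-hirota} the multiset of these $y$ is symmetric, is $L$-periodic, and omits $0$. By the argument principle it has $N$ elements per period. List them in nondecreasing order, with $y_{N,1}$ the least positive one. The quotient of $P_N$ by the product in \eqref{product} is a zero-free entire function of order at most two. It is even and $2\pi i$-periodic, hence constant, and it is positive at $x=0$. Proposition \ref{prop-phase} below shows that the $y_{N,j}$ are distinct.
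\end{proof}

\section{Formulation and initial analysis of the equations for the zeros}\label{sec-equations}

By \eqref{hirota}, for $\zeta\in\C$,
\begin{equation}\label{R-def}
R_N(\zeta):=\frac{P_{N+1}(\zeta+i\pi)P_{N-1}(\zeta+i\pi)}{P_N(\zeta)^2}=e^{N\ga}\frac{P_N(\zeta+ia)P_N(\zeta-ia)}{P_N(\zeta)^2}-1 .
\end{equation}
We read this identity on two horizontal lines. On the real line, \eqref{product} gives
\begin{equation}\label{R-real}
R_N(u)=e^{N\ga-\Phi_N(u)}-1,\qquad \Phi_N(u):=\sum_{j\in\Z}\psi(u-y_{N,j}).
\end{equation}
The real zeros of $R_N$ are the points of levels $N\pm1$, so
\begin{equation}\label{level-eq}
\Phi_N(y_{N\pm1,j})=N\ga .
\end{equation}
On the line $\Im\zeta=\pi-a$, the factor $P_N(\zeta+ia)$ vanishes above the points of level $N$, so
\begin{equation}\label{R-minus-one}
R_N\big(y_{N,j}+i(\pi-a)\big)=-1 .
\end{equation}

\subsection{The conservation law}

\begin{prop}\label{prop-flux}
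Write $y_k=y_{N,k}$ and $y_l'=y_{N+1,l}$. For all $j,m\in\Z$,
\begin{equation}\label{flux}
W(j,m):=\sum_{k\le j,\ l>m}\psi(y'_l-y_k)-\sum_{k>j,\ l\le m}\psi(y'_l-y_k)=\big((N+1)j-Nm\big)\ga .
\end{equation}
\end{prop}
\begin{proof}
The sums converge because $\psi$ decays exponentially. The reflection $(k,l)\mapsto(1-k,1-l)$ shows that $W(0,0)=0$. By \eqref{level-eq}, increasing $j$ by one adds $\Phi_{N+1}(y_{j+1})=(N+1)\ga$, and increasing $m$ by one subtracts $\Phi_N(y'_{m+1})=N\ga$.
\end{proof}

\subsection{The elliptic equation}
Equations \eqref{R-minus-one} are nested Bethe equations. Their derivation from Hirota's equation goes back to Krichever, Lipan, Wiegmann, and Zabrodin \cite{KLWZ}. What matters here is that their logarithmic form is monotone, as in the work of Yang and Yang \cite{YY} on the Bose gas. Define odd increasing functions
\[
\varphi_0(u):=\int_0^u\frac{\sin a}{\cosh u'-\cos a}\,du',\qquad \varphi_{\pm1}(u):=\frac12\int_0^u\frac{\sin a}{\cosh u'+\cos a}\,du' .
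\]
Their limits are $\varphi_0(\infty)=\pi-a$ and $\varphi_{\pm1}(\infty)=a/2$, which add up to $\pi$.

\begin{prop}\label{prop-phase}
The points of each level are distinct. For $N\ge2$ and $j\in\Z$,
\begin{equation}\label{elliptic}
\sum_{\ep=-1}^1\ \sum_{l\in\Z}\Big[\varphi_\ep(y_{N,j}-y_{N+\ep,l})-\varphi_\ep(\infty)\sgn(j-l)\Big]=0 .
\end{equation}
\end{prop}
\begin{proof}
Level $1$ has one point per period, so let $N\ge2$. The function $R_N$ has no zeros or poles on $\Im\zeta=\pi-a$, and it is positive at $i(\pi-a)$ by Proposition \ref{prop-hirota}. Let $\Omega(u):=-\arg R_N(u+i(\pi-a))$, taken continuous with $\Omega(0)=0$. Logarithmic differentiation of \eqref{product} gives
\[
\Omega'(u)=\sum_{\ep,l}\varphi_\ep'(u-y_{N+\ep,l})>0 .
\]
Hence $\Omega$ increases by $(N+1)a+(N-1)a+2N(\pi-a)=2\pi N$ over a period.

A repeated point of level $N$ would give a multiple zero of $R_N+1$ on this line, by \eqref{R-def}. This is impossible since $\Omega'>0$. So the $N$ points of level $N$ in $(0,L)$ are distinct, and by \eqref{R-minus-one} the value of $\Omega$ at each is an odd multiple of $\pi$. It follows that $\Omega(y_{N,j})=(2j-1)\pi$ for all $j$. On the other hand,
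\[
\Omega(u)=\sum_{\ep,l}\Big[\varphi_\ep(u-y_{N+\ep,l})-\varphi_\ep(\infty)\sgn(\tfrac12-l)\Big],
\]
because both sides have the same derivative and the right side vanishes at $0$ by symmetry. Since $\sum_l[\sgn(j-l)-\sgn(\frac12-l)]=2j-1$, we obtain \eqref{elliptic}.
\end{proof}

\subsection{A priori bounds}

\begin{lem}\label{lem-bounds}
Fix $0<c_0<c_1$ and $\delta>0$. The following hold with $C$ depending only on these numbers and $p$.
\begin{enumerate}
\item[(a)] If $N\ga\le c_1$, then any interval of length one contains at most $C$ points of level $N$.
\item[(b)] If $c_0\le N\ga\le c_1$ and $1\le j<N$, then $y_{N,j+1}-y_{N,j}\le C+2\log\dfrac{N}{\min(j,N-j)}$.
\item[(c)] If in addition $\delta N\le j\le(1-\delta)N$ and $N\ge C$, then $|y_{N+1,j}-y_{N,j}|\le C$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $j\ge1$ and $\zeta=y_{N,j}+i\eta$. By \eqref{product}, $R_N(\zeta)$ is a constant times a product of factors $1-e^{\pm\zeta-y}$ and $(1+e^{\pm\zeta-y})^{-2}$ with $y$ real. The modulus of each factor increases as $\eta$ goes from $0$ to $\pi-a$. The modulus of $(1+e^{\zeta-y_{N,j}})^{-2}$ is multiplied by $\sin^{-2}(a/2)$. Thus \eqref{R-minus-one} implies $|R_N(y_{N,j})|\le\sin^2(a/2)$. Since $1-\sin^2(a/2)=e^{-\psi(0)}$, equation \eqref{R-real} gives
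\[
\sum_{l\ne j}\psi(y_{N,j}-y_{N,l})\le N\ga .
\]
By periodicity this holds for all $j$, and (a) follows with $C=1+c_1/\psi(1)$.

For (b), let $S$ be the length of $[y_{N,j},y_{N,j+1}]$ and let $\xi$ be its midpoint. Choose $m$ with $y_{N+1,m}\le\xi<y_{N+1,m+1}$. In each term of $W(j,m)$ the two points lie on opposite sides of $\xi$, and the point of level $N$ is at distance at least $S/2$ from $\xi$. By (a), applied to levels $N$ and $N+1$, and by \eqref{flux},
\begin{equation}\label{W-bound}
\ga\,|N(j-m)+j|=|W(j,m)|\le Ce^{-S/2}.
\end{equation}
The left side is at least $\ga\min(j,N-j)$, which proves (b). Inequality \eqref{W-bound} also gives $|j-m|\le C$. Part (c) then follows from (b) for levels $N$ and $N+1$.
\end{proof}

\section{Analysis in the bulk regime}\label{sec-bulk}

\subsection{The lattice equations}

\begin{lem}\label{lem-lattice}
The functions \eqref{S-def} have the following properties.
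\begin{enumerate}
\item[(a)] The Jacobian of $(v,s)\mapsto(S_0,S_1)$ is positive on $\R\times(0,\infty)$.
\item[(b)] For $0<w<c$ the system \eqref{lattice-eq} has a unique solution. It is analytic in $(c,w)$ and satisfies $0<v<s$. Replacing $w$ by $c-w$ replaces $(v,s)$ by $(s-v,s)$.
\item[(c)] The solution extends continuously to $w=0$, with $s$ taking values in $(0,\infty]$. The boundary values are $(v_0(c),\infty)$ for $c\le c_*$ and $(0,s_0(c))$ for $c>c_*$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $s$ and write $\psi'_m=\psi'(ms+v)$. The Jacobian is
\[
J(v)=\Big(\sum_mm\psi_m'\Big)^2-\Big(\sum_m\psi_m'\Big)\Big(\sum_mm^2\psi_m'\Big)=-\frac12\sum_{l\ne m}(l-m)^2\psi_l'\psi_m' .
\]
This is an even elliptic function of $v$ with periods $s$ and $2\pi i$. The poles of $\psi'$ are simple and lie at $i\pi$ and $i(\pi\pm a)$ modulo $2\pi i$. For $l\neq m$ the factors $\psi'_l$ and $\psi'_m$ have no common pole, so $J$ has at most simple poles at these three points. Its residue at the half-period $i\pi$ vanishes because $J$ is even.

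The function $e^{S_0}$ is also even and elliptic, and its only poles are simple ones at $i(\pi\pm a)$. By Liouville's theorem $J=A_1e^{S_0}+A_2$ with constants $A_1,A_2$, which are real. The minimum of $J$ on $\R$ is therefore attained at a critical point of $S_0$. At such a point $\sum_m\psi_m'=0$, and
\[
J=s^{-2}\Big(\sum_m(ms+v)\psi'_m\Big)^2>0,
\]
since $u\psi'(u)<0$ for $u\ne0$. This proves (a).

The sum $S_1=\sum_{m\ge1}m[\psi(ms-v)-\psi(ms+v)]$ has the sign of $v$. Also $S_0(s-v,s)=S_0(v,s)$ and $S_1(s-v,s)=S_0(v,s)-S_1(v,s)$. Hence $0<S_1<S_0$ exactly when $0<v<s$. For fixed $\beta\in(0,1)$ the function $s\mapsto S_0(\beta s,s)$ has negative derivative and decreases from $\infty$ to $0$. So $\{S_0=c,\ 0<v<s\}$ is an analytic arc parametrized by $\beta=v/s$, and $s$ is bounded below on it. By (a), $S_1$ is strictly monotone along the arc. As $\beta\to0$, along a subsequence either $s\to\infty$, or $s$ converges and $v\to0$. In both cases $S_1\to0$. By symmetry $S_1\to c$ as $\beta\to1$. This proves (b).

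For (c), let $(c',w)\to(c,0)$ with $c>0$. Then $\beta\to0$, since $\beta\le\frac12$ eventually and $S_1>0$ on the arc. If $s\to\infty$ along a subsequence, then $\psi(v)\to c$, so $c\le c_*$ and $v\to v_0(c)$. If $s$ has a finite limit along a subsequence, then $v\to0$ and the limit solves $S_0(0,s)=c$. In that case $c>c_*$ and the limit is $s_0(c)$.
\end{proof}

\subsection{Local convergence to a lattice}

\begin{prop}\label{prop-local}
Let $\ga\to0$, $N\ga\to c$, and $m\ga\to w$, where $0<w<c$. Then for each $(n,j)\in\Z^2$,
\[
y_{N+n,m+j}-y_{N,m}\to j\,s(c,w)-n\,v(c,w).
\]
\end{prop}
\begin{proof}
By Lemma \ref{lem-bounds}, every subsequence has a further subsequence along which the left side converges for all $(n,j)$. The limit $Y_{n,j}$ satisfies, with one constant $C$ for all $n$ and all $j\le l$,
\begin{equation}\label{Y-bounds}
|Y_{n,j+1}-Y_{n,j}|\le C,\qquad |Y_{n+1,j}-Y_{n,j}|\le C,\qquad Y_{n,l}-Y_{n,j}\ge\frac{l-j}{C}-C .
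\end{equation}
The same lemma bounds the terms of \eqref{level-eq}, \eqref{flux}, and \eqref{elliptic} by exponentially decaying sequences, so these equations pass to the limit. In particular $Y$ satisfies \eqref{elliptic} at every site $\mu=(n,j)$ of $\Z^2$.

Let $\mathbf e$ be $(0,1)$ or $(1,0)$, and put $U_\mu:=Y_{\mu+\mathbf e}-Y_\mu$. This function is bounded. Subtracting \eqref{elliptic} at $\mu$ from \eqref{elliptic} at $\mu+\mathbf e$ gives
\begin{equation}\label{harmonic}
\sum_{\mu'}\chi_{\mu\mu'}(U_\mu-U_{\mu'})=0,\qquad \chi_{\mu\mu'}:=\int_0^1\varphi'_\ep\big(Y_\mu-Y_{\mu'}+\tau(U_\mu-U_{\mu'})\big)\,d\tau,
\end{equation}
where $\mu'=(n+\ep,l)$ runs over the sites with $|\ep|\le1$. The coefficients are symmetric in $\mu,\mu'$. By \eqref{Y-bounds} they satisfy $0<\chi_{\mu\mu'}\le Ce^{-|j-l|/C}$.

We show that $U$ is constant by the usual argument for recurrence in two dimensions. For $M>1$ let $\eta_\mu:=\big(1-\log(1+|\mu|)/\log M\big)_+$. Multiplying \eqref{harmonic} by $\eta_\mu^2U_\mu$ and summing over $\mu$ gives
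\begin{equation}\label{caccioppoli}
\sum_{\mu,\mu'}\chi_{\mu\mu'}(\eta_\mu U_\mu-\eta_{\mu'}U_{\mu'})^2=\sum_{\mu,\mu'}\chi_{\mu\mu'}U_\mu U_{\mu'}(\eta_\mu-\eta_{\mu'})^2 .
\end{equation}
If $|\mu|\le|\mu'|$, then $|\eta_\mu-\eta_{\mu'}|\le|\mu-\mu'|/((1+|\mu|)\log M)$, and the difference vanishes when $|\mu|\ge M$. So the right side of \eqref{caccioppoli} is at most
\[
\frac{C}{(\log M)^2}\sum_{|\mu|<M}\frac1{(1+|\mu|)^2}=\bigO\left(\frac1{\log M}\right).
\]
As $M\to\infty$ we have $\eta\to1$ pointwise, so $U_\mu=U_{\mu'}$ for all sites in equal or adjacent rows.

Both differences of $Y$ are therefore constant, and $Y_{n,j}=js-nv$ for some $v\in\R$ and $s>0$. The limit of $\Phi_N(y_{N+1,m})=N\ga$ is $S_0(v,s)=c$. The limit of $W(m,m)=m\ga$ is $S_1(v,s)=w$. By Lemma \ref{lem-lattice}(b) the limit does not depend on the subsequence.
\end{proof}

\subsection{Thresholds in the bulk regime}\label{subsec-bulk-proof}

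\begin{proof}[Proof of Theorem \ref{thm-bulk} (Thresholds in the bulk regime)]
Denote the sum in \eqref{Theta-def} by $\Sigma$. Since $\Lambda'(u)=u\psi'(u)$ is even, differentiating at fixed $c$ gives
\[
\partial_w\Sigma=\sum_{m\in\Z}(ms+v)\,\partial_w\big[\psi(ms+v)\big]=v\,\partial_wS_0-s\,\partial_wS_1=-s .
\]
Thus $\partial_\alpha\Theta=2\pi cs/a^2=tps/2\pi>0$. By Lemma \ref{lem-lattice}(b), $\Theta(t,1-\alpha)=2\pi-\Theta(t,\alpha)$. Now let $\alpha\to0$ and use Lemma \ref{lem-lattice}(c). If $c\le c_*$, then $\Sigma\to\Lambda(v_0(c))$. If $c>c_*$, then the limiting sum telescopes to $\Lambda(0)=a^2/2$. In both cases $\Theta\to\theta_c(t)$, which proves the first assertion.

Proposition \ref{prop-local} gives \eqref{spacing}. By symmetry it remains to consider $j\le(N+1)/2$, for which
\[
2(\pi-\theta_{N,j})=\sum_{l=j}^{N-j}(\theta_{N,l+1}-\theta_{N,l}).
\]
Lemma \ref{lem-bounds}(b) supplies an integrable majorant for this Riemann sum. Hence it converges to $\int_\alpha^{1-\alpha}\partial_\alpha\Theta=2(\pi-\Theta(t,\alpha))$, including when $\alpha=0$.
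\end{proof}

\section{Analysis in the edge regime}\label{sec-edge}

Let $\widetilde P_n$ be the determinant \eqref{P-def} of size $n$ with $\vartheta(x)$ replaced by its two terms $1+e^{x-L/2}$. It is a polynomial of degree $n$ in $e^x$. Its term of degree $k$ is $Z_n^{(k)}$, apart from the prefactor in \eqref{P-def}. The functions $\widetilde P_n$ also satisfy \eqref{hirota}. Their constant terms therefore obey $\widetilde C_{n+1}\widetilde C_{n-1}=(e^{n\ga}-1)\widetilde C_n^2$ with $\widetilde C_0=\widetilde C_1=1$, so
\begin{equation}\label{C-tilde}
\widetilde C_n=\prod_{k=1}^{n-1}(e^{k\ga}-1)^{n-k}.
\end{equation}
We analyze $P_n$ and $\widetilde P_n$ in parallel.

\subsection{Interlacing}

\begin{lem}\label{lem-interlace}
If $n\ga<c_*$, then $y_{n+1,j}<y_{n,j}<y_{n+1,j+1}$ for $1\le j\le n$. Moreover $\widetilde P_m(x)=\widetilde C_m\prod_{j=1}^m(1+e^{x-\tilde y_{m,j}})$ for $m\le n+1$, with real numbers $\tilde y_{m,j}$ that interlace in the same way.
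\end{lem}
\begin{proof}
We use induction on $n$, starting from $y_{1,1}=\tilde y_{1,1}=L/2$. Since $\Phi_n(y_{n,j})\ge\psi(0)>n\ga$, the function $R_n$ is negative at every point of level $n$. It is positive at $0$ and $L$ by Proposition \ref{prop-hirota} and periodicity. The points of level $n$ cut $(0,L)$ into $n-1$ inner intervals and two outer ones. Counting multiplicity, $R_n$ has an even number of zeros in each inner interval and an odd number in each outer one. By the induction hypothesis, level $n-1$ accounts for exactly one zero in each inner interval and for none in the outer ones. So each of the $n+1$ intervals contains a point of level $n+1$, and hence exactly one.

For $\widetilde P_n$ we replace $(0,L)$ by $\R$ and use that the analogue of \eqref{R-real} tends to $e^{n\ga}-1>0$ at $\pm\infty$. The same count produces $n+1$ real points, which exhaust the degree of $\widetilde P_{n+1}$.
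\end{proof}

\begin{lem}\label{lem-constant}
Let $\ga\to0$ and $N\ga\to c\in(0,c_*)$. There is $\delta>0$ such that eventually all points of the levels $n\le N$ are at distance at least $\delta/\ga$ from $L\Z$. Furthermore $C_N/\widetilde C_N\to1$.
\end{lem}
\begin{proof}
By Theorem \ref{thm-bulk}, $\ga y_{N,1}\to a^2\theta_c/2\pi>0$. By Lemma \ref{lem-interlace}, $y_{n,1}\ge y_{N,1}$ for $n\le N$. This gives the first claim. Now evaluate \eqref{R-def} and \eqref{R-real} at $0$, using \eqref{product} and Lemma \ref{lem-bounds}(a). Uniformly in $1\le n<N$,
\[
C_{n+1}C_{n-1}/C_n^2=(e^{n\ga}-1)\big(1+\bigO(\ga^\infty)\big).
\]
Since $C_0=1$ and $C_1=1+\bigO(\ga^\infty)$, the second claim follows.
\end{proof}

\subsection{Transitions in the edge regime}

\begin{proof}[Proof of Theorem \ref{thm-edge} (Transitions in the edge regime)]
Here $\ga=c/N$ with $c<c_*$. For $1\le n<N$ write $y_k=y_{n,k}$ for $1\le k\le n$ and $y'_l=y_{n+1,l}$ for $1\le l\le n+1$, with the convention $y_{n+1}:=+\infty$. By \eqref{level-eq} and Lemmas \ref{lem-bounds}(a) and \ref{lem-constant}, for $1\le j\le n$,
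\begin{equation}\label{edge-eq}
\sum_{k=1}^n\psi(y_k-y_j')=n\ga+\bigO(\ga^\infty),\qquad \sum_{l=1}^{n+1}\psi(y_l'-y_j)=(n+1)\ga+\bigO(\ga^\infty).
\end{equation}
The points $\tilde y$ satisfy the same equations with no error, and everything up to \eqref{y-final} applies to them as well. The estimates below are for bounded $j\le n$ and are uniform in $n$.

\emph{The spacings.} Subtracting the two equations in \eqref{edge-eq} and summing over the first $j$ indices gives
\begin{equation}\label{edge-flux}
\sum_{1\le k\le j<l\le n+1}\big[\psi(y_l'-y_k)-\psi(y_l-y_k')\big]=j\ga+\bigO(\ga^\infty).
\end{equation}
Let $d_k:=y_k-y_k'$ and $D_k:=y_{k+1}'-y_k$. These gaps are positive by Lemma \ref{lem-interlace}. By \eqref{level-eq} the value of $\psi$ on each is at most $n\ga$, so for all $k$,
\begin{equation}\label{gap-lower}
d_k,\ D_k\ \ge\ v_0(n\ga)\ \ge\ v_0(c)>0 .
\end{equation}
We have $y_l-y_k'=(y_l'-y_k)+d_k+d_l$, and $\sup_{u\ge0}\psi(u+2v_0(c))/\psi(u)<1$. Hence each bracket in \eqref{edge-flux} is at least a fixed positive multiple of $\psi(y_l'-y_k)$. The bracket $(k,l)=(j,j+1)$ then gives $e^{-D_j}=\bigO(\ga)$. In every other bracket the interval $[y_k,y_l']$ contains the gap $D_j$ and one of $D_{j\pm1}$. By \eqref{gap-lower} these brackets sum to $\bigO(\ga^2)$. Therefore
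\begin{equation}\label{D-asymp}
\kappa e^{-D_j}\big(1-e^{-d_j-d_{j+1}}\big)=j\ga+\bigO(\ga^2).
\end{equation}
In the first equation of \eqref{edge-eq}, each term with $k\ne j$ spans $D_{j-1}$ or $D_j$. Thus $\psi(d_j)=n\ga+\bigO(\ga)$, and
\begin{equation}\label{d-limit}
d_j\to v_0(u)\qquad\text{if }n\ga\to u\in(0,c].
\end{equation}
Take $n=N-1$, so that $y_{N,j+1}-y_{N,j}=d_j+D_j$. Then \eqref{D-asymp} and \eqref{d-limit} give
\begin{equation}\label{edge-spacing}
y_{N,j+1}-y_{N,j}=\log(BN/j)+o(1).
\end{equation}

\emph{The first point.} Indicating the level by a superscript, we have $y_{N,1}=L/2-\sum_{n=1}^{N-1}d_1^{(n)}$. Write $\psi(d_1)=n\ga-\sigma_n$, where $\sigma_n\ge0$. By \eqref{edge-eq} and \eqref{D-asymp},
\[
\sigma_n=\kappa e^{-d_1-D_1-d_2}(1+\bigO(\ga))+\bigO(\ga^\infty)=\frac{\ga\,(1+\bigO(\ga))}{e^{d_1+d_2}-1}+\bigO(\ga^\infty).
\]
The function $v_0(u)-\log(\kappa/u)$ is smooth on $[0,c]$ and vanishes at $0$. So $|v_0'(u)|\le C/u$, and \eqref{gap-lower} gives $\sigma_n\le C\ga(n\ga)^2$. Since $d_1^{(n)}=v_0(n\ga-\sigma_n)$, the quotient $(d_1^{(n)}-v_0(n\ga))/\ga$ is bounded. By \eqref{d-limit} it tends to $-v_0'(u)/(e^{2v_0(u)}-1)$ as $n\ga\to u>0$. Dominated convergence yields
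\[
\sum_{n=1}^{N-1}\big(d_1^{(n)}-v_0(n\ga)\big)\to\int_{v_0(c)}^\infty\frac{dv}{e^{2v}-1}=-\frac12\log\big(1-e^{-2v_0(c)}\big).
\]
Next apply Stirling's formula to the sum of $\log(\kappa/(n\ga))$, and the trapezoid rule to the smooth remainder. This gives
\[
\sum_{n=1}^{N-1}v_0(n\ga)=\frac{\Lambda(v_0(c))}{\ga}-\frac12\log\frac{2\pi\kappa}{\ga}-\frac{v_0(c)}2+o(1).
\]
With $x_c:=L\theta_c/2\pi=L/2-\Lambda(v_0(c))/\ga$, we obtain $y_{N,1}=x_c+\frac12\log(2\pi BN)+o(1)$. Together with \eqref{edge-spacing}, this shows that
\begin{equation}\label{y-final}
y_{N,k}=x_c+\Big(k-\frac12\Big)\log(BN)+\log\frac{\sqrt{2\pi}}{(k-1)!}+o(1),\qquad \tilde y_{N,k}=y_{N,k}+o(1).
\end{equation}
This is \eqref{thresholds}.

\emph{The sectors.} The ratio $Z_N^{(k)}/Z_N^{(0)}$ is the $k$th elementary symmetric function of the numbers $e^{x-\tilde y_{N,j}}$. Consecutive points $\tilde y_{N,j}$ are at least $2v_0(c)$ apart, and the $k$th spacing tends to infinity. Hence
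\[
Z_N^{(k)}(\theta)/Z_N^{(0)}(\theta)=(1+o(1))\prod_{j=1}^ke^{x-\tilde y_{N,j}},
\]
and \eqref{prefactor} follows from \eqref{y-final}. Finally, suppose that $x-y_{N,k}\to+\infty$ and $y_{N,k+1}-x\to+\infty$. Then \eqref{product} and Lemma \ref{lem-bounds}(a) give $P_N(x)=(1+o(1))\,C_N\prod_{j=1}^ke^{x-y_{N,j}}$. By \eqref{y-final} and Lemma \ref{lem-constant}, $Z_N^{(k)}(\theta)/Z_N(\theta)\to1$.
\end{proof}

\section{Analysis of the free energy}\label{sec-free}

\subsection{The normalizing constant}
For $0\le m\le n$ put $C_{n,m}:=C_n\exp(-y_{n,1}-\dots-y_{n,m})$. With $j$ ranging over $\Z$, formula \eqref{product} becomes
\[
P_n(\zeta)=C_{n,m}\,e^{m\zeta}\prod_{j>m}\big(1+e^{\zeta-y_{n,j}}\big)\prod_{j\le m}\big(1+e^{y_{n,j}-\zeta}\big).
\]
Insert this, for the three levels $n-1,n,n+1$, into $|R_n(y_{n,m}+i(\pi-a))|=1$. Let $\ga\to0$, $n\ga\to c$, and $m\ga\to w\in(0,c)$. By Proposition \ref{prop-local} and Lemma \ref{lem-bounds}(a),
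\begin{equation}\label{second-diff}
\frac{C_{n+1,m}C_{n-1,m}}{C_{n,m}^2}\to K(c,w):=\frac{1-\cos a}{\cosh v+\cos a}\prod_{j\ge1}\frac{(\cosh js-\cos a)^2}{(\cosh(js+v)+\cos a)(\cosh(js-v)+\cos a)} .
\end{equation}
This holds along arbitrary sequences, so it is uniform on compact subsets of $\{0<w<c\}$. By Lemma \ref{lem-lattice}(c), $K(c,w)$ extends continuously to $w=0$. Its value there is $K(c)$ from \eqref{K-def}. For $c\le c_*$ this uses $(1-\cos a)/(\cosh v_0+\cos a)=e^{\psi(v_0)}-1$.

\begin{prop}\label{prop-C}
If $\ga\to0$ and $n\ga\to c>0$, then $\ga^2\log C_n\to G(c)$.
\end{prop}
\begin{proof}
For $c<c_*$ this follows from \eqref{C-tilde} and Lemma \ref{lem-constant}. For $c\ge c_*$, choose $0<c_0<c_*$ and $c_1>c$, and consider all $n$ with $n\ga\in[c_0,c_1]$. Fix $0<w<c_0$ and let $m=\lfloor w/\ga\rfloor$. Since $0<y_{n,j}<L$ for $1\le j\le m$,
\[
\ga^2|\log C_n-\log C_{n,m}|\le\ga^2mL\le a^2w .
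\]
Take logarithms in \eqref{second-diff} and sum twice in $n$. We find that $\ga^2\log C_n-G(n\ga)$ differs from an affine function of $n\ga$ by at most
\[
a^2w+c_1^2\sup_{c_0\le u\le c_1}|\log K(u,w)-\log K(u)|+o(1).
\]
This bound can be made arbitrarily small by the choice of $w$. We already know that $\ga^2\log C_n-G(n\ga)\to0$ when $n\ga$ tends to either of two fixed points of $(c_0,c_*)$. The affine function is therefore small on all of $[c_0,c_1]$, and the claim follows.
\end{proof}

\subsection{The limit and its singularities}

\begin{proof}[Proof of Theorem \ref{thm-free} (The free energy)]
For $0\le\theta\le2\pi$, equations \eqref{P-def} and \eqref{product} and Lemma \ref{lem-bounds}(a) give
\[
\log Z_N(\theta)=\log C_N-\frac{N^2\theta^2}{2tp}+\frac{2\pi N}{tp}\sum_{j=1}^N(\theta-\theta_{N,j})_++\bigO(N\log N).
\]
Theorem \ref{thm-bulk} and Proposition \ref{prop-C} yield \eqref{F-formula}. Other values of $\theta$ follow by periodicity. Let $\alpha(t,\cdot)$ be the inverse of $\Theta(t,\cdot)$, extended by $0$ on $[0,\theta_c]$. For $0\le\theta<2\pi-\theta_c$ the integral in \eqref{F-formula} equals $\int_0^\theta\alpha(t,\theta')\,d\theta'$.

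For (a) there are three regions to consider. If $t<t_c$ and $|\theta|<\theta_c(t)$, then $F=F_0$, which is analytic.

Next let $\theta_c(t)<\theta<2\pi-\theta_c(t)$. If $n\ga\to c$ and $m\ga\to w\in(0,c)$, then $\ga^2\log C_{n,m}$ converges to
\[
G(c,w):=G(c)-\frac{a^2}{2\pi}\int_0^w\Theta(pc,w'/c)\,dw' .
\]
The derivative $\partial_wG(c,w)$ is analytic on $\{0<w<c\}$. By \eqref{second-diff}, $\partial_c^2G(c,w)=\log K(c,w)$, so $G(\cdot,w)$ is analytic on $(w,\infty)$ for each fixed $w>0$. Hence $G(c,w)$ is jointly analytic on $\{0<w<c\}$. Formula \eqref{F-formula} reads
\[
F(t,\theta)=\frac1{c^2}\Big(G(c,w)+\frac{a^2w\theta}{2\pi}\Big)-\frac{\theta^2}{2tp},\qquad w=c\,\alpha(t,\theta).
\]
The function $\alpha(t,\theta)$ is analytic because $\partial_\alpha\Theta>0$, so $F$ is analytic here.

Finally let $t>t_c$ and let $\theta$ be near $0$. By Lemma \ref{lem-lattice}(a) and (c), the solution of \eqref{lattice-eq} continues analytically across $w=0$, with $v$ odd and $s$ even in $w$. So $\Theta=\frac{tp}{2\pi}\int_0^\alpha s(c,\alpha'c)\,d\alpha'$ continues to an odd analytic function of $\alpha$ with positive derivative. Its inverse is odd and analytic in $\theta$. Also $G(c)$ is analytic for $c>c_*$. Thus \eqref{F-formula} continues to an even analytic function near $\theta=0$, and this function is $F$. This proves (a).

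For (b), Lemma \ref{lem-lattice}(c) and \eqref{lattice-eq} give $w\sim2\kappa e^{-s}\sinh v_0(c)$ as $w\to0$. Hence $s\sim|\log\alpha|$ and $\Theta-\theta_c\sim\frac{tp}{2\pi}\alpha|\log\alpha|$. Inverting,
\[
\alpha(t,\theta)\sim\frac{2\pi}{tp}\,\frac{\theta-\theta_c}{|\log(\theta-\theta_c)|}\qquad\text{as }\theta\downarrow\theta_c,
\]
and integration gives (b).

For (c), let $c\downarrow c_*$ and put $Q=e^{-s_0(c)}$. The equation $S_0(0,s_0)=c$ gives $c-c_*=2\kappa Q+\bigO(Q^2)$. Since $e^{c_*}-1=\tan^2(a/2)$,
\[
\log K(c)=\log\tan^2\frac a2-8Q\cos a+\bigO(Q^2),\qquad \log(e^c-1)=\log\tan^2\frac a2+8Q+\bigO(Q^2).
\]
The difference is $-2\cot^2(a/2)(c-c_*)+\bigO((c-c_*)^2)$. Integrating twice and dividing by $c^2$ gives
\[
F(t,0)-F_0(t,0)\sim-\frac{\cot^2(a/2)}{3c_*^2}(c-c_*)^3,
\]
which is (c).
\end{proof}

\end{document}
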